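\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nn}{\mathbf{n}}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.}\ }{\hfill$\Box$\par\medskip}

\title{A universal principle for auxetic periodic design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $d\geq 2$, every compact algebraic auxetic path is traced exactly by a periodic framework with one degree of freedom, independent edge constraints and no crossing bars. We derive this from a universality theorem which describes all compact deformation spaces of periodic frameworks, together with their lattice motions. A variant produces frameworks all of whose continuous motions are periodic.
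\end{abstract}

\section{Introduction}

When a periodic bar-and-joint framework flexes, its lattice changes shape, and the Gram matrix of a basis of periods records the change. The design problem asks for a framework whose Gram matrix moves in a way chosen beforehand. This paper gives an exact solution for compact ranges of motion, in all dimensions.

\paragraph{Auxetic design.} In the geometric theory of Borcea and Streinu \cite{BSgeo}, a motion is auxetic when the velocity of the Gram matrix is positive semidefinite. In \cite{BSnew} they converted finite linkages into periodic frameworks and obtained infinitely many auxetic designs in each dimension. They later characterized the frameworks with a strictly auxetic infinitesimal deformation \cite{BSstr}. These design methods are local: they give auxetic behavior near one placement and do not prescribe the trajectory. Control of the auxetic interval is the third open problem of \cite{BSnew}, and is studied for particular families in \cite{BSreg}.

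\paragraph{Large deformations.} The closest earlier result is due to Milton \cite{Muni}. In dimensions two and three, he showed that any continuous path of non-degenerate lattices can be {\em approximated} by the trajectory of a material with a single macroscopic mode. His materials are {\em affine}, meaning that they have no macroscopically non-affine deformations. In \cite{Mbi} he asked for a corresponding characterization with two modes, and for affine planar materials with three modes. He also pointed out the lack of nonlinear examples with four or five modes in space.

\paragraph{Finite linkages.} Universality for finite linkages goes back to Kempe \cite{Kempe}. Kapovich and Millson \cite{KM} proved it for configuration spaces, and Abbott \cite{Abbott} treats higher dimensions. Abel, Demaine, Demaine, Eisenstat, Lynch and Schardl \cite{Abel} showed that non-crossing planar linkages draw all compact semialgebraic sets, and Miranda \cite{Mir} gives embedded polyhedral linkages. These theorems do not settle the periodic problem. The linkage must avoid all of its own translates while the lattice undergoes a large deformation, and the principle of \cite{BSnew} requires independent edge constraints.

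\paragraph{Main contribution.} We prove the following for every $d\geq 2$.
\begin{itemize}
\item Every compact component of a system of Nash (analytic and semialgebraic) equations, with any Nash assignment of Gram matrices, is the deformation space of a periodic framework that never crosses itself. The framework comes from a finite linkage as in \cite{BSnew}, and it has only the self-stresses dictated by the equations (Theorem~\ref{main}).
\item Every Nash path on a compact interval is the entire trajectory of a non-crossing mechanism with one degree of freedom and no self-stress. If the path is strictly auxetic, the mechanism keeps one degree of freedom under every finite-index relaxation of periodicity, except at its two turning points (Theorem~\ref{aux}).
\item A compact set of Gram matrices is the exact range of a periodic framework if and only if it is connected and semialgebraic. The framework can be chosen non-crossing and with periodic motions only (Theorem~\ref{forced}, Corollary~\ref{sets}). This answers the questions of Milton mentioned above, for compact ranges.
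\end{itemize}
We also determine which closed manifolds occur without self-stress, and show that compactness cannot be dropped in the plane.

\paragraph{Overview.} Section~\ref{sec:theory} fixes terminology and Section~\ref{sec:principle} states the principle. Section~\ref{sec:tech} constructs small linkages, called stations, which perform arbitrary small motions. In Section~\ref{sec:assembly}, long chains of stations follow corrugated curves of constant length and add these small motions up to a large one. Sections~\ref{sec:one} and~\ref{sec:gallery} draw the consequences.

Several ingredients are borrowed. Arithmetic with inversors is as in \cite{KM}. The idea of avoiding crossings by keeping all motions small, and the transport of angles by parallelograms, appear in \cite{Abel}. Our hinges are the trapdoors of \cite{BSnew}, and our corrugated curves are Pythagorean hodographs \cite{FS}, in a role similar to the expanders of \cite{Muni}.

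\section{Periodic frameworks and their equations}\label{sec:theory}

\paragraph{Deformation space.} We follow \cite{BSflex}. A $d$-periodic framework in $\R^d$ is a connected graph of bars and joints on which a group $\Gamma\simeq\mathbb{Z}^d$ acts by the translations of a lattice, with $n$ orbits of joints and $m$ orbits of bars. Let $\Lambda$ have as columns the periods $\lambda_1,\dots,\lambda_d$ of a fixed basis of $\Gamma$. The Gram matrix $\omega=\Lambda^t\Lambda$ belongs to the cone $\Omega_d$ of positive definite symmetric matrices.

To factor out isometries, put one joint at the origin and make $\Lambda$ upper triangular with positive diagonal. Prescribing the bar lengths then gives $m$ polynomial {\em length equations} on an open subset of $\R^{dn+\binom d2}$. The {\em deformation space} is the connected component of the given placement in their solution set. The kernel of their Jacobian is the space of {\em infinitesimal deformations}. Its cokernel is the space of periodic {\em self-stresses}, which vanishes exactly when the edge constraints are independent.

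A path $\omega(\tau)$ is {\em auxetic} if $\dot\omega$ is positive semidefinite throughout, and {\em strictly auxetic} if $\dot\omega$ is positive definite throughout.

\paragraph{Crossings.} A placement is {\em non-crossing} if distinct joints are distinct points, no joint is interior to a bar, and two bars meet at most in a common endpoint. For a finite linkage this is an open condition.

\paragraph{From finite to periodic.} Let $L$ be a connected finite linkage with $d$ marked pairs of joints $(v_k,w_k)$ such that the vectors $\lambda_k=w_k-v_k$ form a basis. The {\em associated framework} $\tilde L$ of \cite{BSnew} consists of the lattice translates of $L$, with $w_k$ identified with $v_k+\lambda_k$. Up to a linear change of unknowns, $L$ and $\tilde L$ have the same length equations.

\paragraph{Nash maps.} A map is {\em Nash} if it is analytic and has a semialgebraic graph. Polynomials are Nash, and the class is closed under composition and under the implicit function theorem \cite[Section 2.9]{BCR}. A Nash map {\em near} a compact set is one defined on an open semialgebraic neighborhood of that set.

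\paragraph{Equivalent systems.} Let $Q=0$ and $E=0$ be systems of Nash equations, and let $K\subset Q^{-1}(0)$. We call them {\em equivalent along $K$, through $p$}, if there are Nash maps $p$ near $K$ and $p'$ near $p(K)$ such that:
\begin{enumerate}
\item[(E1)] $p$ and $p'$ restrict to inverse bijections between neighborhoods of $K$ in $Q^{-1}(0)$ and of $p(K)$ in $E^{-1}(0)$;
\item[(E2)] their differentials restrict to inverse isomorphisms between $\ker dQ(x)$ and $\ker dE(p(x))$, for $x\in K$;
\item[(E3)] the number of unknowns minus the number of equations is the same for both systems.
\end{enumerate}
By (E2) and (E3), the two Jacobians have cokernels of equal dimension.

Equivalence is transitive, and persists when further unknowns and equations are adjoined and carried along by $p$. We obtain equivalences from invertible changes of unknowns or equations, and from {\em elimination}: if $j$ equations have a Nash solution for $j$ of the unknowns, with invertible Jacobian in these unknowns, we substitute the solution and discard the $j$ equations. For instance, a joint attached by $d$ linearly independent bars can be eliminated.

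Let $SE(d)$ be the group of orientation-preserving isometries. A finite linkage is {\em governed by $Q$ along $K$, with placements $p(x)$}, if its length equations are equivalent to $Q(x)=0$ along $SE(d)\times K$, through $(g,x)\mapsto g\,p(x)$.

\section{The universal design principle}\label{sec:principle}

A {\em specification} consists of an open semialgebraic set $U\subset\R^N$, Nash maps
\[ Q:U\to\R^q,\qquad \omega:U\to\Omega_d, \]
and a non-empty compact connected set $K\subset Q^{-1}(0)$. We allow the empty system $q=0$. Every periodic framework with compact deformation space gives a specification, through its own length equations and Gram matrix. Our main theorem is the converse, with two additional properties: no crossings occur, and the framework comes from a finite linkage.

\begin{theorem}\label{main}
For every $d\geq2$ and every specification, there is a finite linkage $L$ in $\R^d$ with $d$ marked pairs whose associated framework $\tilde L$ has placements $p(x)$, $x\in K$, such that:

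(i) the length equations of $\tilde L$ are equivalent to $Q=0$ along $K$, through $p$;

(ii) the Gram matrix of $p(x)$ is $\omega(x)$;

(iii) every $p(x)$ is non-crossing.

\noindent
In particular, the infinitesimal deformations at $p(x)$ are identified with $\ker dQ(x)$, and the self-stresses have dimension $q-\operatorname{rank}dQ(x)$. If $K$ is a connected component of $Q^{-1}(0)$, then $p(K)$ is the whole deformation space.
\end{theorem}

If additional self-stresses are accepted, periodicity can be enforced by the bars themselves.

\begin{theorem}\label{forced}
Suppose that $K$ is a connected component of $Q^{-1}(0)$. Then there is a periodic framework with non-crossing placements $p^+(x)$, $x\in K$, of Gram matrix $\omega(x)$, which has the following property. Every continuous motion of the infinite framework starting at one of these placements, whether assumed periodic or not, has the form $g(\tau)\,p^+(x(\tau))$, with continuous $g(\tau)\in SE(d)$ and $x(\tau)\in K$.
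\end{theorem}

Both theorems are proved in Section~\ref{sec:assembly}.

\section{Construction techniques}\label{sec:tech}

We first impose polynomial equations on the directions of the edges of a planar tree, without crossings and without redundant bars.

\begin{lemma}\label{control}
Let $T$ be a non-crossing tree in the plane, with edges $1,\dots,t$, where $t\geq1$. Let $O$ be a connected open set disjoint from $T$ which contains, for each edge, the interior of a triangle having that edge as a side. Let $P(u,\kappa)$ be a polynomial map of $u\in\R^a$, $a\geq t$, and of parameters $\kappa$, with $P(0,0)=0$.

Then there are a non-crossing linkage $L_0\supset T$ with $L_0\setminus T\subset O$, a number $\epsilon>0$, and Nash placements $p(u,\kappa)$ for $|u|,|\kappa|<\epsilon$, with $p(0,0)=L_0$, such that the following holds. For each $\kappa$, suitable bar lengths give a linkage governed by $P(\cdot,\kappa)$ along its zeros with $|u|<\epsilon$, with placements $p(u,\kappa)$. At these zeros, edge $e$ of $T$ keeps its length and is turned through the angle $2\arctan u_e$, and a prescribed joint of $T$ stays fixed.
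\end{lemma}

\begin{proof}
Identify the plane with $\C$. We work near $u=0$, $\kappa=0$. The implicit function theorem is used finitely often, with $\kappa$ as a parameter, and this provides $\epsilon$.

\medskip\noindent{\em Step 1: linear equations in unit complex numbers.}
Consider systems of equations
\begin{equation}\label{linear}
\sum_j c_jz_j=0
\end{equation}
in unknowns $z_0,z_1,\dots$ of modulus one, close to $1$. Only the coefficient of $z_0$ may depend on $\kappa$, and it does so affinely. For $\kappa=0$, the equations are to hold when all $z_j=1$. A common rotation preserves the system, so in this step we set $z_0=1$. For $1\leq j\leq a$, put $z_j=\exp(2i\arctan u_j)$.

Call a function of $(u,\kappa)$ {\em computable} if it is the value of a linear form $\sum c_jz_j$, with coefficients as above, after we adjoin new unknowns together with equations (\ref{linear}) that eliminate them. Constants, the components of $\kappa$ and $z_1,\dots,z_a$ are computable. So are complex linear combinations of computable functions.

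If $w$ is computable and $w_0=w(0,0)\neq0$, then $1/\bar w$ is computable. Indeed, write $w_0=\alpha+\beta$ with $\alpha,\beta$ non-parallel and $|\alpha|\neq|\beta|$. Let $\alpha',\beta'$ be their mirror images in the line $\R w_0$. Adjoin four unknowns and the equations
\[ w=\alpha z+\beta z',\qquad w=\alpha'z''+\beta'z'''. \]
These eliminate the new unknowns, and describe two mirror-image triangles over the segment $[0,w]$. The law of cosines gives
\[ \alpha z+\alpha'z''-w=(|\alpha|^2-|\beta|^2)/\bar w . \]

It follows that $u_j=i\bigl(1-2/(1+\bar z_j)\bigr)$ is computable, and we compute it for every $j\leq a$. If $w$ is real, computable and zero at the origin, then
\[ w^2=1-\frac{2}{(1+w)^{-1}+(1-w)^{-1}} \]
is computable. By polarization, so are products of such functions. Hence each component $P_l$ of $P$ is computable.

For each $l$, adjoin one more unknown $z$ and the equation $1+P_l=z$. Its imaginary part eliminates $z=1$, and its real part is then $P_l=0$. We have obtained a system (\ref{linear}) equivalent to $P(\cdot,\kappa)=0$, up to the common rotation.

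\medskip\noindent{\em Step 2: the linkage for $\kappa=0$.}
A {\em plate} is a simple polygon triangulated without interior vertices. It is built from any one of its sides by repeatedly attaching a joint with two non-parallel bars. It is therefore rigid, with independent constraints.

In each equation, split the $z_0$ term (even if it is zero) into three terms whose coefficients at $\kappa=0$ are non-zero and pairwise non-parallel, and let only one of them depend on $\kappa$. The non-zero coefficients of the equation sum to zero. Ordered by argument, they are the side vectors of a convex polygon, possibly with straight angles. Regard its boundary as a closed chain of bars. This chain is described by a translation and by one rotation for each side, subject to closure. Closure is the given equation, with a separate unknown in each term.

Place disjoint small copies of these polygons in $O$, together with one small convex plate for each unknown $z_j$, having sufficiently many sides. These objects and $T$ are the {\em modules}. Draw a {\em wire} from each polygon side to a side of the plate of its unknown, and from edge $e$ of $T$ to a side of the plate of $z_e$. Each bar is used at most once. Wires are simple polygonal arcs between midpoints of bars, running in $O$ outside the modules and meeting only in transversal double points.

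At each double point insert a small parallelogram as a further module. Cut the two wires there, and let each of them end on one pair of opposite sides. The closure equation of a parallelogram is equivalent to the equality of the rotations of opposite sides. The wires are now disjoint.

Thicken each wire to a thin plate having its two end bars as sides, so that these plates meet one another only at joints of modules. The graph of modules and wires is connected, since every equation involves $z_0$ and every unknown occurs in an equation. Choose a spanning tree of this graph.

For each wire outside the spanning tree, remove a short rectangular piece of its plate and triangulate the two remaining parts. This leaves two sides $a_0b_0$ and $a_2b_2$ that are translates of each other. Between them put a third translate $a_1b_1$, shifted slightly sideways so that $a_0,a_1,a_2$ are not collinear. Add the bars $a_0a_1$, $a_1a_2$, $b_0b_1$, $b_1b_2$. The resulting linkage $L_0$ is non-crossing.

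\medskip\noindent{\em Step 3: its equations.}
A wire in the spanning tree eliminates the translation of one module and equates the rotations of its two end bars.

For any other wire, eliminate $a_1$ and $b_1$ by means of the four side bars. One equation remains, that of the bar $a_1b_1$. It holds exactly when both quadrilaterals are parallelograms, that is, when $a_0b_0$ and $a_2b_2$ have the same rotation. Its differential is non-zero, because opposite sides of a non-degenerate parallelogram have equal angular velocities in every infinitesimal motion. So this equation too is equivalent to the equality of the two rotations.

Each polygon side and each edge of $T$ is linked to its unknown $z_j$ by exactly one chain of such equalities. The equalities therefore eliminate all rotations other than the $z_j$. What remains is one free translation and the system (\ref{linear}). The translation and $z_0$ together make up $g\in SE(2)$.

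Finally, let $\kappa$ vary. Give each variable polygon side its new vector by displacing one of its endpoints within the attached plate, while the other joints of that plate stay in place. Change the lengths of that plate accordingly, and keep all other lengths. The same eliminations now give (\ref{linear}) with parameter $\kappa$.
\end{proof}

To pass from polynomials to Nash maps we use the Artin--Mazur theorem \cite[Theorem 8.4.4]{BCR}, in the following form. If $F$ is Nash on a connected open semialgebraic set, one can append further components to $F$ so as to obtain a Nash map $Y$ whose graph is an open subset of a non-singular real algebraic set.

\begin{lemma}\label{nash}
Let $F(w)$ be Nash near a compact connected set $K'$. There are a Nash map $Y(w)\in\R^c$ whose first components are $F$, and a polynomial map $G(w,y)\in\R^c$, such that $G(w,Y(w))=0$ and $\partial G/\partial y$ is invertible at $(w,Y(w))$ for $w\in K'$.
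\end{lemma}

\begin{proof}
Take $Y$ as above, and let $G_0$ be a list of generators of the ideal of the algebraic set. The kernel of $dG_0$ is the tangent space of the graph of $Y$. Hence $B(w)=\partial G_0/\partial y\,(w,Y(w))$ is injective. Put $G=\tilde B(w)^tG_0$, where $\tilde B$ is a polynomial matrix close to $B$ on $K'$. Along the graph, $\partial G/\partial y=\tilde B^tB$, which is invertible over $K'$.
\end{proof}

The next lemma supplies the building blocks in every dimension.

\begin{lemma}[Stations]\label{station}
Let $C\subset\R^d$ be a convex body, and let $A=(a_1,\dots,a_n)$ be distinct points of its boundary which affinely span $\R^d$. Let $Q$ and $K$ be as in a specification, and let $J$ be a compact interval. Let $f(x,s,h)\in(\R^d)^n$ be Nash near $K\times J\times\{0\}$, with $f(x,s,0)=A$.

Then there is a non-crossing linkage $S_0$, the {\em model}, which has the $a_i$ as joints, called {\em terminals}, and otherwise lies in the interior of $C$, with the following property. For all $s\in J$ and all small $h>0$, suitable bar lengths on its graph give a linkage governed by $Q$ along $K$. Its placements $p(x,s,h)$ have the terminals at $f(x,s,h)$ for the zeros $x$ of $Q$ near $K$, and they converge to $S_0$ as $h\to0$, uniformly on $K\times J$.
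\end{lemma}

\begin{proof}
{\em Turning the edges of a planar tree.}
Let $T$ and $O$ be as in Lemma~\ref{control}. Suppose that angles $\theta_e(x,s,h)$ are given, with $\tan(\theta_e/2)$ Nash and $\theta_e=0$ for $h=0$. Then $\tan(\theta_e/2)=hF_e(x,s,h)$ with $F_e$ Nash.

Apply Lemma~\ref{nash} to $F=(F_1,\dots,F_t,Q)$, with $w=(x,s,h)$ and $K'=K\times J\times\{0\}$. For fixed $s$ and small $h$, the polynomial system
\[ G(x,s,h,y)=0,\qquad y_{t+1}=\dots=y_{t+q}=0 \]
in the unknowns $(y,x)$ is equivalent to $Q(x)=0$ along $K$, by elimination of $y$. Substitute $u=(hy,hx)$ and $\kappa=(hs,h)$. Multiply the equations by $h^D$, where $D$ exceeds their degrees. The result is a single polynomial map $P(u,\kappa)$ with $P(0,0)=0$, and for $h\neq0$ we have only rescaled unknowns and equations.

The relevant solutions $u=(hY(x,s,h),hx)$ tend to zero uniformly with $h$. Lemma~\ref{control} therefore gives a planar linkage, governed by $Q$ along $K$, which turns each edge $e$ through $\theta_e$ and converges uniformly to a fixed non-crossing linkage.

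\medskip\noindent{\em The case $d=2$.}
Choose $o$ in the interior of the convex hull of $A$, and number the terminals cyclically around $o$. For $i<n$, choose $b_i$ in the open triangle $oa_ia_{i+1}$. Let $T$ be the path $a_1b_1a_2\dots b_{n-1}a_n$. Let $O$ be the interior of the polygon obtained by closing this path, which is star-shaped about $o$.

When the terminals move to $f(x,s,h)$, each $b_i$ follows as a Nash function, being attached by two non-parallel bars. This defines the angles $\theta_e$. Apply the preceding construction with $a_1$ fixed, and then translate $a_1$ to its required position.

\medskip\noindent{\em The case $d\geq3$.}
Write $\R^d=\R^2\times\R^{d-2}$. We use a simple observation. If a new joint lies outside all planes spanned by three existing joints, it can be connected to any existing joints without creating a crossing. Below, generic points are chosen one at a time in the interior of $C$.

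Connect each terminal $a$ to $d$ generic points of its own, called {\em drivers}. Next choose a generic point $o$. Rotation of a driver $b$ about the axis $o+\R^{d-2}$ changes its distance to its terminal to first order. So there is an angle $\theta_b(x,s,h)$, zero for $h=0$ and with Nash half-tangent, for which the rotated driver is at its original distance from the position of $a$ given by $f$.

Choose a small ball about $o$, interior to $C$ and disjoint from the bars drawn so far. Within this ball, in the plane $o+\R^2$, take a star $T$ with center $o$ and one edge for each driver. Construct there a planar linkage $L'$ which fixes $o$ and turns these edges through the angles $\theta_b$.

We lift $L'$ to $\R^d$. To each of its joints $v$ assign the {\em hinge}
\[ H_v=\{v,\ v+\eta e_3,\ \dots,\ v+\eta e_d\}, \]
with $\eta>0$ so small that, in the model, all hinges lie in the ball. Choose a spanning tree of $L'$ that contains $T$, rooted at $o$. Keep the bars of $L'$ outside this tree, and connect all pairs of points of $H_o$. Replace each tree edge $vv'$, where $v$ is nearer the root, by a body with $d$ new generic joints $c_1,\dots,c_d$, as follows:
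\begin{itemize}
\item connect $c_1$ to the $d-1$ points of $H_v$;
\item connect each of $c_2,\dots,c_d$ to the $d$ points of $H_v\cup\{c_1\}$;
\item connect each point of $H_{v'}$ to $c_1,\dots,c_d$, and do the same for the corresponding driver if $vv'$ is an edge of $T$.
\end{itemize}
By the observation, the resulting model $S_0$ is non-crossing. For $h>0$, the bar lengths are those obtained by letting the $c_j$ and the driver move rigidly with the joint $v$ and the direction of $vv'$ in $L'$.

The simplex $H_o$ is rigid, with independent constraints. In each body, $c_1$ is confined to a circle about $H_v$ by $d-1$ independent bars, and each of the other joints is eliminated by $d$ independent bars. Thus the body turns about $H_v$, and $H_{v'}$ remains a translate of $H_v$ by a vector of $\R^2$. Modulo rigid motions, the remaining unknowns are the angles between the edges of the spanning tree, and the remaining equations are those of the other bars of $L'$. The planar linkage $L'$ reduces to this same system.

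Finally, each terminal is eliminated by its $d$ independent bars. By the choice of the $\theta_b$, it is at the position given by $f$. All joints converge uniformly to those of $S_0$.
\end{proof}

\section{From stations to periodic frameworks}\label{sec:assembly}

Fix a specification. Let $\Lambda(x)$ be the upper triangular matrix with positive diagonal such that $\Lambda^t\Lambda=\omega(x)$. It is Nash in $x$. Its first $k$ columns span the coordinate subspace $V_k=\langle e_1,\dots,e_k\rangle$. We call the $k$-th coordinate the {\em height} in $V_k$.

\paragraph{The skeleton.} We construct polygonal paths from $0$ to $\lambda_k(x)$ in $V_k$, for $k=1,\dots,d$. Their segments will have directions independent of $x$, positive Nash lengths, and strictly increasing height.

Let $y(x)\in V_k$ be Nash, with positive height on $K$. The rays through the points $y(x)$ meet the hyperplane of height one in a compact set. Enclose this set in the interior of a simplex of that hyperplane. Then $y(x)$ is a combination of the $k$ vertices of the simplex with positive Nash coefficients, which gives a path of the required kind from $0$ to $y(x)$.

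For $k\neq2$, take $y=\lambda_k$. For $k=2$, concatenate two such paths, meeting at
\begin{equation}\label{node}
\zeta(x)=\tfrac23\lambda_2(x)-\nu(x)e_1 .
\end{equation}
Here $\nu$ is an arbitrary Nash function, which will matter only in Section~\ref{sec:one}.

The lattice translates of these paths form an embedded network. To see this, use coordinates in the basis $\lambda_1,\dots,\lambda_d$. At an interior point of a translate of path $k$, the last non-integral coordinate is the $k$-th. So translates of different paths meet only at lattice points. If two translates of path $k$ share an interior point, they differ by a vector in $V_{k-1}$. Since the path has only one point at each height, that vector is zero.

The endpoints of the segments are called {\em nodes}.

\paragraph{Corrugation.} We next replace the segments by curves whose lengths do not depend on $x$.

\begin{lemma}\label{corr}
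Let $0<r_0\leq r_1<\ell$ and $\eta>0$. There are unit-speed curves $\gamma_r:[0,\ell]\to\C$ from $0$ to $r$, Nash in $(r,s)$ near $[r_0,r_1]\times[0,\ell]$, with tangent $1$ at both ends, $\operatorname{Re}\gamma_r'>0$ and $|\operatorname{Im}\gamma_r|<\eta$.
\end{lemma}

\begin{proof}
Choose a real polynomial $\varphi$ which, on $[0,1]$, satisfies $|\varphi|\leq1$, $\varphi(0)=\varphi(1)=0$, and
\[ \int_0^1\varphi=0,\qquad \Bigl|\int_0^u\varphi\Bigr|<\frac{\eta}{2\ell},\qquad I:=\int_0^1\varphi^2>\frac{\ell-r_0}{\ell+r_0}. \]
To find one, take a rapid square wave that is odd about $1/2$, make it continuous and zero at the ends by changing it on short intervals, and pass to a Bernstein polynomial of high degree.

Define $a\in(0,1)$ by $a^2I=(\ell-r)/(\ell+r)$, and consider the curve
\[ u\mapsto\frac{\ell+r}{2}\int_0^u\bigl(1+ia\varphi(v)\bigr)^2\,dv,\qquad 0\leq u\leq1. \]
Its endpoint is $\frac{\ell+r}2(1-a^2I)=r$. Its speed is $\frac{\ell+r}2(1+a^2\varphi^2)$, so its length is $\frac{\ell+r}2(1+a^2I)=\ell$. Arclength is a polynomial in $u$ with positive derivative, so its inverse is Nash in $(r,s)$. The remaining properties follow from those of $\varphi$.
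\end{proof}

Choose a rational $\rho>0$ smaller than half of every segment length, for all $x\in K$. For each orbit of segments, with unit direction $\nn$, fix a unit normal $\nn'$. Keep the two end pieces of length $\rho$ straight. Replace the middle piece by a curve from Lemma~\ref{corr}, with rational $\ell$, in the plane of directions $\nn,\nn'$.

By compactness, the middle pieces are at uniformly positive distance from all other segments. For small $\eta$, we therefore obtain an embedded periodic network $\Sigma(x)$ for every $x\in K$.

Each arc of $\Sigma(x)$ is a $C^1$ unit-speed curve $\gamma(x,s)$ made of three Nash pieces, of rational lengths independent of $x$. Let $R(x,s)$ be the rotation in the plane of $\nn,\nn'$ that takes $\nn$ to the tangent. It is continuous, Nash on each piece, and equal to the identity on the straight pieces.

\paragraph{Ports.} Stations will be joined along sets of $r$ joints, whose shape records $x$. By adjoining unknowns $x_j$ together with equations $x_j=0$, we may assume that
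\[ N=dr-\binom{d+1}2\qquad\mbox{for some } r\geq d. \]

For each orbit of segments, choose distinct points $Z=(Z_1,\dots,Z_r)$, with $Z_1=0$, which affinely span $\nn^\perp$ and lie in a disk $\Delta\subset\nn^\perp$ of small radius $\delta$ about $0$. The $SE(d)$-orbit of $Z$ in $(\R^d)^r$ has codimension $N$. Choose a linear complement to its tangent space at $Z$, consisting of tuples with first entry zero, and identify this complement with $\R^N$.

For $y$ in a small ball, the map $(g,y)\mapsto g(Z+y)$ is an open embedding. Indeed, it is a local diffeomorphism at $(1,0)$, and an element of $SE(d)$ that nearly fixes $Z$ is close to the identity.

Let $h>0$ be small, and such that $\rho$ and all the lengths $\ell$ are multiples of $h$. At each interior point of an arc with $s\in h\mathbb{Z}$, place the {\em port}
\begin{equation}\label{port}
\Pi(x)=\gamma(x,s)+hR(x,s)(Z+hx).
\end{equation}
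Its first point, the {\em center}, is $\gamma(x,s)$. For small $h$,
\begin{equation}\label{read}
(g,x)\mapsto g\,\Pi(x)\ \mbox{ is an open embedding near } SE(d)\times K .
\end{equation}

We {\em cut} $d$ orbits of ports, by keeping only their centers. For $k\neq2$, we cut the last port of path $k$. On path $2$, we cut the last port before $\zeta$. Let $\nn_k\in V_k$ be the direction of the segment concerned. The centers are
\begin{equation}\label{marks}
w_k=\lambda_k-h\nn_k\quad(k\neq2),\qquad w_2=\zeta-h\nn_2,
\end{equation}
and we put $v_k=w_k-\lambda_k$.

\paragraph{Stations.} We put one station between any two consecutive ports of an arc and one at each node, periodically. Its terminals are the points of the adjacent ports.

For the station between $s$ and $s+h$, apply the similarity $y\mapsto R(x,s)^{-1}(y-\gamma(x,s))/h$. The two ports become $Z+hx$ and
\[ R(x,s)^{-1}\,\frac{\gamma(x,s+h)-\gamma(x,s)}{h}+R(x,s)^{-1}R(x,s+h)(Z+hx). \]
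On each of the three pieces, these expressions extend to Nash functions of $(x,s,h)$ near $h=0$. At $h=0$ they equal $Z$ and $\nn+Z$, independently of $x$ and $s$, because $\gamma$ has unit speed. So Lemma~\ref{station} applies, with the cylinder $\Delta+[0,1]\nn$ as the convex body.

At a node, let $\nn^i$ be the outgoing unit directions, with corresponding disks $\Delta^i$ and tuples $Z^i$. After translation and scaling by $1/h$, the ports are $\nn^i+Z^i+hx$. We use the convex hull of the disks $\nn^i+\Delta^i$. The directions are distinct, so for small $\delta$ these disks are faces of the hull. Moreover, the tubes $\Delta^i+[1,\infty)\nn^i$ are pairwise disjoint and meet the hull only in their bases.

Each station has an uncut port and a terminal outside the hyperplane of that port, as the spanning hypothesis of Lemma~\ref{station} requires. For the station at the origin, the {\em root}, we apply the lemma with the system $Q$. For all other orbits of stations we apply it with the empty system. The number of applications is finite and independent of $h$, since $s$ is a parameter in the lemma. Hence one small $h$ serves for all of them.

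\begin{proof}[Proof of Theorem~\ref{main}]
Modulo the lattice, the skeleton is a wedge of $d$ circles, and we have cut each circle once. So the stations connected to the root through uncut ports form a tree, which contains one station from each orbit. Let $L$ be their union, with marked pairs $(v_k,w_k)$. The union of all stations is $\tilde L$. Since $w_k-v_k=\lambda_k(x)$, property (ii) holds.

For (i), replace the length equations of each station $S$ of $L$ by the equivalent system of Lemma~\ref{station}. Each station then has unknowns $(g_S,x_S)$, and the root contributes the equations $Q=0$. Every other station shares one uncut port with its parent in the tree, which gives $dr$ equations. By (\ref{read}), these equations eliminate $(g_S,x_S)$, and on solutions they make it equal to the pair of the parent. Working outward from the root, we find that $L$ is governed by $Q$ along $K$. Factoring out rigid motions gives (i).

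If $K$ is a component of $Q^{-1}(0)$, it is open in that semialgebraic set. By (E1), $p(K)$ is then open in the solution set of the length equations. It is also compact and connected, so it is the deformation space.

It remains to prove (iii) for small $h$. Suppose that crossings occur for a sequence $h\to0$, at points $x_h\in K$. A crossing involves two stations, possibly equal, and each station lies within $O(h)$ of its base point on $\Sigma(x_h)$. The two base points are thus at distance $O(h)$.

The networks $\Sigma(x)$ form a compact family of embedded periodic networks. Their tangents are continuous in $(x,s)$, and their arcs are straight near the nodes. Hence the distance between the two base points along the network is also $O(h)$. The two stations therefore belong to a connected group of boundedly many stations, containing at most one node.

Scale this group by $1/h$, apply a rigid motion and pass to a subsequence. The group converges to a union of models. These occupy consecutive cylinders of a straight tube, or the convex body of a node together with cylinders in its tubes. The bodies have disjoint interiors, and each model meets the boundary of its body only in its terminals. Terminals coincide only where they are identified. So the limit is non-crossing. Since this is an open condition, we have a contradiction.
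\end{proof}

\begin{proof}[Proof of Theorem~\ref{forced}]
Repeat the construction without cutting any port. The proof that there are no crossings is unchanged. Let $L^+$ be the union of the same tree of stations as before, and write $p(x)$ for its placements. The elimination above shows that $L^+$ is governed by $Q$. So $SE(d)\,p(K)$ is open and closed among the placements of $L^+$ with the given lengths.

The periodic framework is a union of copies of $L^+$ indexed by $\mu\in\mathbb{Z}^d$. During any continuous motion, copy $\mu$ therefore stays in a position $g_\mu\,p(x_\mu)$, with $g_\mu$ and $x_\mu\in K$ continuous in time. Let $\Pi_k(x)$ be the port centered at $v_k$. Copies $\mu$ and $\mu+e_k$ share a whole port, so
\[ g_\mu\bigl(\Pi_k(x_\mu)+\lambda_k(x_\mu)\bigr)=g_{\mu+e_k}\,\Pi_k(x_{\mu+e_k}). \]
By the injectivity in (\ref{read}), $x_{\mu+e_k}=x_\mu$, and $g_{\mu+e_k}$ is the translation by $\lambda_k(x_\mu)$ followed by $g_\mu$. The whole framework is thus in the position $g_0\,p^+(x_0)$.
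\end{proof}

\section{Auxetic mechanisms with one degree of freedom}\label{sec:one}

Periodic pseudo-triangulations in the plane are non-crossing, have no self-stress, and keep their single degree of freedom when periodicity is relaxed \cite{BSlift}. We obtain these properties in every dimension, along a prescribed trajectory.

\begin{theorem}\label{aux}
Let $d\geq2$, and let $\omega(\tau)\in\Omega_d$ be Nash near $[0,1]$.

(a) There is a finite linkage whose associated framework has a circle as its deformation space, and is non-crossing with independent edge constraints at every point of this circle. The Gram matrix traces $\omega(\tau)$, $0\leq\tau\leq1$, along one half of the circle and retraces it along the other.

(b) If the path is strictly auxetic, the framework can be chosen so that, at every placement with $0<\tau<1$ and for every subgroup $\Gamma'\subset\Gamma$ of finite index, the space of $\Gamma'$-periodic infinitesimal deformations is one-dimensional.
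\end{theorem}

\begin{proof}
For (a), apply Theorem~\ref{main} to $Q(\tau,\sigma)=\sigma^2-\tau(1-\tau)$. Its zero set is a circle on which $dQ\neq0$.

For (b), take $\nu=M(2-\tau)$ in (\ref{node}), with $M$ a large constant. By (\ref{marks}), the midpoints $m_k=(v_k+w_k)/2\in V_k$ are
\[ m_k=\tfrac12\lambda_k-h\nn_k\quad(k\neq2),\qquad m_2=\tfrac16\lambda_2-\nu e_1-h\nn_2 . \]
Put $m=m_1-m_2$, and let a dot denote $d/d\tau$. Then $\langle\dot m,m\rangle\leq-M^2+O(M)$ on $[0,1]$, uniformly in $h\leq1$ and in the constant unit vectors $\nn_k$. We choose $M$ first and $h$ last, so that
\begin{equation}\label{mid}
\langle\dot m,m\rangle<0,\qquad\mbox{and each $m_k$ has positive height in $V_k$.}
\end{equation}

We use the standard decomposition by characters (compare \cite{MT}). A $\Gamma'$-periodic infinitesimal motion is a velocity field $\xi$ on the joints which preserves the bar lengths to first order and satisfies $\xi(v+\mu)=\xi(v)+A\mu$ for $\mu\in\Gamma'$, with some linear map $A$. The finite abelian group $\Gamma/\Gamma'$ acts on such fields by
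\[ (\mu\cdot\xi)(v)=\xi(v+\mu)-A\mu, \]
and this action leaves $A$ unchanged. The invariant fields are the $\Gamma$-periodic ones. After complexification, a field belonging to a non-trivial character has $A=0$ and
\[ \xi(v+\lambda_k)=z_k\,\xi(v),\qquad |z_k|=1,\quad\mbox{not all } z_k=1. \]
It suffices to show that such a field vanishes on $L$.

For $0<\tau<1$, the parameter $\tau$ is a local coordinate on the circle. By (a), the velocity of the joint of $L$ at $y(\tau)$ has the form $u+Dy$, where
\[ Dy=Sy+t\dot y,\qquad u\in\C^d,\quad t\in\C,\quad S^t=-S. \]
Extend the inner product bilinearly, so that $\langle Dy,y\rangle=t\langle\dot y,y\rangle$. The condition $\xi(w_k)=z_k\xi(v_k)$ reads
\[ \tfrac12(z_k+1)\,D\lambda_k=(z_k-1)(u+Dm_k). \]
If $z_k=1$, this says that $D\lambda_k=0$. Otherwise it says that $u=Dy_k$, where $y_k=ib_k\lambda_k-m_k$ and the constant $b_k$, defined by $2ib_k=(z_k+1)/(z_k-1)$, is real.

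We claim that $t=0$. If some $z_k=1$, then $0=\langle D\lambda_k,\lambda_k\rangle=t\dot\omega_{kk}/2$, and $\dot\omega_{kk}>0$. If not, then $y=y_1-y_2$ satisfies $Dy=0$, so $t\langle\dot y,y\rangle=0$. With $b=(b_1,-b_2,0,\dots,0)^t$, we have
\[ \operatorname{Re}\langle\dot y,y\rangle=\langle\dot m,m\rangle-\tfrac12\,b^t\dot\omega\,b<0 \]
by (\ref{mid}). This proves the claim, and so $D=S$.

Let $j$ be the least index with $z_j\neq1$. For each $k\neq j$, the matrix $S$ annihilates $\lambda_k$ if $z_k=1$, and $y_k-y_j$ if $z_k\neq1$. By (\ref{mid}), this vector lies in $V_k\otimes\C$ and has non-zero $k$-th coordinate. These $d-1$ vectors are independent, so $S$ has rank at most one. Being skew-symmetric, $S=0$. Then $u=Sy_j=0$, and $\xi$ vanishes.
\end{proof}

\noindent{\bf Remarks.}\ The auxetic interval can be prescribed at will. For example, the path $\omega(\tau)=\bigl(1+(c^2-1)\tau\bigr)I$ gives a strictly auxetic pure dilation by any factor $c>1$. Given finitely many disjoint closed intervals in $[0,1]$, choose a polynomial $\psi$ which is non-negative exactly on their union. For large $M$, the diagonal path with entries $M+\int_0^\tau\psi$, $M+\tau,\dots,M+\tau$ is auxetic on these intervals and nowhere else.

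Every strictly auxetic $C^1$ path is a $C^1$ limit of polynomial ones, and is therefore approximated by the mechanisms of Theorem~\ref{aux}. For exact realization some algebraicity is unavoidable, as the next section shows.

\section{The complete gallery}\label{sec:gallery}

We first determine the possible ranges of the Gram matrix.

\begin{cor}\label{sets}
A non-empty compact set $X\subset\Omega_d$ is the set of Gram matrices of the deformation space of a periodic framework if and only if it is connected and semialgebraic. In that case, the framework can be chosen so that all of its continuous motions are periodic and non-crossing.
\end{cor}

\begin{proof}
A deformation space is connected and semialgebraic. By the Tarski--Seidenberg theorem, so is its image under the Gram map.

Conversely, a closed semialgebraic set can be written as a finite union $X=\bigcup_j\bigcap_i\{f_{ij}\geq0\}$, with polynomials $f_{ij}$ \cite[Theorem 2.7.2]{BCR}. In the unknowns $\omega\in\Omega_d$ and $y_{ij}\in\R$, consider the system
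\[ y_{ij}^4=f_{ij}(\omega)^2,\qquad \prod_j\sum_i\bigl(y_{ij}^2-f_{ij}(\omega)\bigr)^2=0. \]
Its solution set is compact and projects onto $X$. The projection has the continuous section $y_{ij}=|f_{ij}|^{1/2}$. Apply Theorem~\ref{forced} to the component containing the image of this section.
\end{proof}

With deformations understood as continuous motions, these frameworks are affine materials in the sense of \cite{Mbi}, and the number of modes is $\dim X$. Every number of modes up to $\binom{d+1}2$ occurs. This includes three modes in the plane, and four, five or six in space.

Independence of the edge constraints imposes exactly one topological restriction. Recall that a manifold is {\em stably parallelizable} if the sum of its tangent bundle and some trivial bundle is trivial.

\begin{cor}\label{manifolds}
Let $X$ be a compact connected Nash manifold without boundary, and let $\omega:X\to\Omega_d$ be Nash. Up to Nash diffeomorphism, $(X,\omega)$ is the deformation space and Gram map of a periodic framework with independent edge constraints throughout if and only if $X$ is stably parallelizable. The framework can then be chosen non-crossing throughout and associated to a finite linkage.
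\end{cor}

\begin{proof}
With independent constraints, $X$ is a component of a regular level set in an open subset of a Euclidean space. Its normal bundle is trivial, so it is stably parallelizable.

Conversely, let $X\subset\R^N$ be stably parallelizable. After enlarging $N$, its normal bundle is trivial. By polynomial approximation of a trivialization, there is a polynomial matrix $B(x)$ which maps the normal space at each $x\in X$ isomorphically onto $\R^{N-\dim X}$. The nearest-point projection $\pi$ onto $X$ is Nash on a small tubular neighborhood. There,
\[ Q(x)=B(\pi(x))\,(x-\pi(x)) \]
has $X$ as a regular zero set. Apply Theorem~\ref{main} to $Q$ and $\omega\circ\pi$.
\end{proof}

For example, all spheres and tori occur without self-stress, while the real projective plane does not.

Finally, the compactness of $K$ cannot be omitted from Theorem~\ref{main}.

\begin{prop}\label{collapse}
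For every planar periodic framework there is a constant $c$ such that all non-crossing placements with the given bar lengths satisfy
\[ |\det\Lambda|\leq c\,(|\lambda_1|+|\lambda_2|)^3. \]
Hence no planar framework follows the auxetic path $\omega(\tau)=\tau^2I$ over the whole interval $0<\tau\leq1$ without crossings.
\end{prop}

\begin{proof}
Put $\epsilon=|\lambda_1|+|\lambda_2|$. Since $|\det\Lambda|\leq\epsilon^2$, we may assume that $\epsilon$ is small. Let $l$ be the shortest bar length.

Consider two non-parallel bars, at an angle $\alpha$. The differences between their interior points form an open parallelogram, which contains an open disk of radius $\frac l2|\sin\alpha|$. It contains no period, since otherwise a translate of one bar would cross the other. Every point of the plane is within $\epsilon/2$ of the lattice, so $l|\sin\alpha|\leq\epsilon$.

Let $e$ be the unit direction of one bar. It follows that the component along $e$ of every bar equals plus or minus its length, up to $O(\epsilon^2)$. Sum along a fixed path from a joint to its translate by $\lambda_k$. This gives $\langle\lambda_k,e\rangle=\sigma_k+O(\epsilon^2)$, where $\sigma_k$ belongs to a fixed finite set of signed sums of lengths. As $|\lambda_k|\leq\epsilon$ is small, $\sigma_k=0$. Both periods thus have components $O(\epsilon^2)$ along $e$, and $\det\Lambda=O(\epsilon^3)$.
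\end{proof}

\section{Conclusion}

Over compact ranges, the lattice motion of a periodic framework is subject to no restriction beyond its algebraic nature. Requiring the framework to be non-crossing, or to arise from a finite linkage, loses nothing. In particular, auxetic trajectories and their intervals can be prescribed exactly.

The frameworks constructed here have very large unit cells, and we make no assertion about placements that cannot be reached by a continuous motion. Three questions remain open.

\medskip\noindent
(1)\ How many orbits of joints are needed for a polynomial path of given degree and range?

\medskip\noindent
(2)\ Which trajectories ending in a degenerate lattice can be followed without crossings?

\medskip\noindent
(3)\ For which specifications can independent edge constraints be combined with the conclusion of Theorem~\ref{forced}?

\end{document}
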